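\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\D}{\mathbf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Strong solutions of L\'evy-driven SDEs with critical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong existence and pathwise uniqueness for SDEs with additive $\alpha$-stable noise, $0<\alpha<2$, and drift in $L^q([0,T],H^{1-\alpha/2,p}(\R^d))$ on the critical line $\frac dp+\frac\alpha q=\frac\alpha2$, $p<\infty$. Earlier results for Sobolev drifts required more than $1-\frac\alpha2$ derivatives and a strict inequality. Beyond the line, uniqueness in law fails. At the endpoint $q=\infty$ we assume continuity in time and, if $\alpha\ge1$, uniqueness is conditional. The noise may be non-symmetric or cylindrical, and the method also covers drifts with form-bounded gradient.
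\end{abstract}

\subjclass[2020]{60H10 (primary), 60G51, 60H50, 35R09 (secondary)}
\keywords{Stochastic differential equations, stable processes, strong solutions, critical drifts, form-boundedness}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
We study strong solvability of the SDE
\begin{equation}\label{sde}
X_t=x+\int_0^t b(s,X_s)\,ds+L_t,\qquad 0\le t\le T,\quad x\in\R^d,\quad d\ge2,
\end{equation}
where $L$ is an $\alpha$-stable process, $0<\alpha<2$, or a more general L\'evy process. The drift is \textit{critical}: its size is unchanged by the scaling $b(t,x)\mapsto\lambda^{\alpha-1}b(\lambda^\alpha t,\lambda x)$ of the equation. A model example is
\begin{equation}\label{hardy}
b(x)=\kappa\frac{x}{|x|^{\alpha}}.
\end{equation}
This drift is unbounded for $\alpha>1$ and discontinuous for $\alpha=1$. For $\alpha<1$ it has the H\"older exponent $1-\alpha$, below which Tanaka, Tsuchiya and Watanabe \cite{TTW} found non-uniqueness in dimension one. It moves the particle as much as the noise does at every scale.

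For Brownian noise, the passage from subcritical to critical drifts has been carried out. Krylov and R\"ockner \cite{KR} proved strong well-posedness for $b\in L^q([0,T],L^p)$ with $\frac dp+\frac2q<1$. The case of equality was treated by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} for a.e.\ starting point, and then for every starting point by Krylov \cite{Kr} (time-independent $b\in L^d$) and by R\"ockner and Zhao \cite{RZ}. Kinzebulatov and Madou \cite{KM} went on to form-bounded drifts.

For stable noise in dimension $d\ge2$, the strong theory asks for some regularity of the drift. Priola \cite{P1} proved strong well-posedness for $\alpha\ge1$ and $b\in C^\theta$, $\theta>1-\frac\alpha2$. This was extended to $\alpha<1$ by Chen, Song and Zhang \cite{CSZ} and by Chen, Zhang and Zhao \cite{CZZ}; see also \cite{SX,TW}. Zhang \cite{Z} admitted discontinuous, locally bounded drifts from fractional Sobolev spaces. The counterpart of the Krylov--R\"ockner theorem is due to Xie and Zhang \cite{XZ}: for rotationally invariant noise and $1<\alpha<2$, it suffices that
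\begin{equation}\label{sub}
b\in L^q([0,T],H^{\theta,p}),\qquad \theta>1-\frac\alpha2,\qquad \frac dp+\frac\alpha q<\frac\alpha2 .
\end{equation}
Here $H^{\theta,p}=(1-\Delta)^{-\theta/2}L^p(\R^d)$. These papers use Zvonkin's transformation, and so need a bounded gradient for the solution of the Kolmogorov equation with right-hand side $b$. The space in \eqref{sub} is critical when both inequalities become equalities, and then this gradient need not be bounded. For critical drifts there is a weak solution theory when $\alpha>1$ \cite{KM2,KY}, but we know of no counterpart of the theorem of R\"ockner and Zhao. (The one-dimensional theory is different, see \cite{ABM}.)

Our purpose is to prove such a counterpart. We replace both inequalities in \eqref{sub} by equalities, for all $0<\alpha<2$ and all non-degenerate stable processes. The proof has two parts.

\begin{enumerate}
\item[--] The analytic part consists of a priori estimates for smooth drifts.
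\begin{enumerate}
\item[(a)] Proposition \ref{prop_energy} is an $L^2$ estimate for a matrix Feynman--Kac formula in which $\nabla b$ plays the role of a distributional potential. It bounds high moments of the derivative of the flow, on average over the starting point. The transport term enters only through ${\rm div}\,b$ and $|b|$, so the case $\alpha\le1$ needs no separate treatment.
\item[(b)] Corollaries \ref{cor_flow} and \ref{cor_krylov} deduce occupation estimates that hold at every starting point.
\end{enumerate}
\item[--] The probabilistic part is a direct comparison.
\begin{enumerate}
\item[(c)] Lemma \ref{lem_comp} compares an arbitrary solution with the flow of the drift smoothed at scale $2^{-n}$. By (a), this costs only a small power of $2^n$. The smoothing error gains a fixed power of $2^{-n}$, because $\alpha<2$. Existence and uniqueness both follow, without a change of variables and without a compactness argument.
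\end{enumerate}
\end{enumerate}

\subsection{Main result}
Throughout the paper,
$$\beta:=1-\frac\alpha2 .$$
Let $P_tf(x):=\E f(x+L_t)$. Our only assumption on the L\'evy process $L$ is
\begin{equation}\label{H}\tag{$\mathbf H$}
\|\nabla P_tf\|_\infty\le Kt^{-1/\alpha}\|f\|_\infty,\qquad 0<t\le1,\quad f\in C_b^\infty(\R^d).
\end{equation}
It holds whenever the L\'evy measure of $L$ dominates, near the origin, an $\alpha$-stable L\'evy measure that is not carried by a proper subspace. Indeed, for small $t$ one can then write $L_t$, in law, as $t^{1/\alpha}\xi$ plus an independent variable, where $\xi$ has a fixed Schwartz density; cf.\ \cite{SSW}. So $L$ may be any non-degenerate $\alpha$-stable process, symmetric or not, including the cylindrical one. Truncated, tempered and relativistic stable processes are also allowed.

A \textit{solution} is a c\`adl\`ag process $Y$ such that $\int_0^T|b(t,Y_t)|dt<\infty$ and \eqref{sde} holds a.s. It must be adapted to a filtration $\{\mathcal F_t\}$, satisfying the usual conditions, for which $L$ is adapted and $L_t-L_s$ is independent of $\mathcal F_s$. A solution is \textit{strong} if it is adapted to the completed filtration of $L$. \textit{Path-by-path uniqueness} means that, for a.e.\ path of $L$ and all $x$ simultaneously, the integral equation \eqref{sde} has exactly one solution.

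We say that $Y$ satisfies $(\mathbf K_r)$, $1\le r<\infty$, if there are stopping times $\tau_R\le T$ with $\mathbf P(\tau_R=T)\to1$ as $R\to\infty$ and constants $C_R$ such that
\begin{equation}\tag{$\mathbf K_r$}
\E\int_0^{\tau_R}f(t,Y_t)\,dt\le C_R\esssup_{t}\|f(t)\|_r\qquad\text{for all Borel }f\ge0 .
\end{equation}

\begin{theorem}\label{thm1}
Let $d\ge2$, $0<\alpha<2$, and let \eqref{H} hold. Let $b$ be a Borel vector field satisfying one of the following conditions:
\begin{align}
&b\in L^q([0,T],H^{\beta,p}),\qquad \frac{2d}{\alpha}<p<\infty,\qquad \frac dp+\frac\alpha q\le\frac\alpha2;\tag{A}\label{A}\\
&b\in C([0,T],H^{\beta,p}),\qquad p=\frac{2d}\alpha.\tag{B}\label{B}
\end{align}
If $\frac dp<\beta$, take the version of $b$ that is continuous in $x$. Then:
\begin{itemize}
\item[(i)] For every $x\in\R^d$, SDE \eqref{sde} has a strong solution $X^x$. For all $r,\ell\in(1,\infty)$ with $\frac dr+\frac\alpha\ell<\alpha$ and all Borel $f\ge0$,
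\begin{equation}\label{krylov}
\sup_x\E\int_0^Tf(t,X^x_t)\,dt\le C\|f\|_{L^\ell([0,T],L^r)}.
\end{equation}
For every $t$ and every $k<\infty$, the map $x\mapsto X_t^x$ has a modification in $W^{1,k}_{\loc}$.

\item[(ii)] In case \eqref{A}, and in case \eqref{B} with $\alpha<1$, every solution started at $x$ coincides with $X^x$. If $\frac dp<\beta$, then path-by-path uniqueness holds as well.

\item[(iii)] In case \eqref{B} with $\alpha\ge1$, a solution $Y$ started at $x$ coincides with $X^x$ if it satisfies $(\mathbf K_r)$ for some $r$ with $\frac dr>\alpha-1$. If $\alpha>1$, it is enough that $\int_0^T|b(t,Y_t)|^{1+\varepsilon}dt<\infty$ a.s.\ for some $\varepsilon>0$. The solution $X^x$ has both properties.
\end{itemize}
\end{theorem}

Condition \eqref{B} includes every time-independent drift in $H^{1-\alpha/2,\,2d/\alpha}$, of any size. The critical line cannot be crossed, as the following self-similar example of a familiar type (cf.\ \cite{GG}) shows.

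\begin{example}\label{ex_sharp}
Let $L$ be strictly $\alpha$-stable, and let $1<p<\infty$, $1\le q\le\infty$, $\frac dp+\frac\alpha q>\frac\alpha2$. Then there is $a\in(0,\frac1\alpha)$ with $a(\frac dp+\frac\alpha2)>1-\frac1q$. Fix a vector field $B\in C_c^\infty$ with $B(z)=az$ for $|z|\le2$, and put
$$b(t,x):=t^{a-1}B(x/t^a).$$
Since $\|b(t)\|_{H^{\beta,p}}\le Ct^{a(d/p+\alpha/2)-1}$, we have $b\in L^q([0,T],H^{\beta,p})$, and $b\in C([0,T],H^{\beta,p})$ if $q=\infty$. For every $a'<\frac1\alpha$ one has $|L_t|=O(t^{a'})$ a.s.\ as $t\downarrow0$. Hence
$$I_t:=t^{-a}L_t+a\int_0^ts^{-a-1}L_s\,ds\to0\quad\text{as }t\downarrow0 .$$
For $|y|\le1$, the process $X_t:=t^a(y+I_t)$ satisfies $dX_t=aX_tt^{-1}dt+dL_t$, $X_0=0$. So it solves \eqref{sde} until $|y+I_t|$ first exceeds $2$. After this positive time the drift is Lipschitz, and the solution continues uniquely. We obtain a continuum of strong solutions started at $0$. Their laws are mutually singular, because $X_t/t^a\to y$.
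\end{example}

Theorem \ref{thm1} follows from a result that also covers the drift \eqref{hardy}. Put $\|\varphi\|_H:=\|(1-\Delta)^{\alpha/4}\varphi\|_2$.

\begin{definition}
Let $\delta>0$ and $0\le g\in L^1([0,T])$. A real time-dependent distribution $V$ is \textit{form-bounded}, written $V\in\F_{\delta,g}$, if for a.e.\ $t$
$$|\langle V(t),\varphi^2\rangle|\le Q_t(\varphi):=\delta\|\varphi\|_H^2+g(t)\|\varphi\|_2^2\qquad\text{for all real }\varphi\in C_c^\infty(\R^d).$$
For a Borel vector field $b$, we write $b\in\D_{\delta,g}$ if $|b|$ and all distributional derivatives $\nabla_jb^i$ belong to $\F_{\delta,g}$. We write $b\in\D_\delta$ if this holds for some $g$.
\end{definition}

The absolute value stands outside the pairing, so $\nabla b$ need not be a function. Conditions of this type were studied by Maz'ya and Verbitsky \cite{MV}.

\begin{examples}
1.~The drifts of Theorem \ref{thm1} belong to $\D_\delta$ for every $\delta>0$. A drift in $L^\infty([0,T],H^{\beta,2d/\alpha})$ belongs to $\D_\delta$ with $\delta$ proportional to its norm. See \eqref{KP}.

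2.~Let $x=(x',x'')\in\R^m\times\R^{d-m}$, $2\le m\le d$, and $\chi\in C_c^\infty(\R^m)$. Put $b(x)=\kappa\chi(x')(x',0)|x'|^{-\alpha}$. Then $|b|+|\nabla b|\le C|\kappa||x'|^{-\alpha}$. By the fractional Hardy inequality \cite{He} in the variable $x'$, we have $b\in\D_\delta$ with $\delta=C|\kappa|$.

3.~Form-bounds add. So Example 2 also covers $N$ particles in $\R^m$ that are driven by independent stable processes and interact through the kernel $\kappa\chi(z)z|z|^{-\alpha}$, again with $\delta=C|\kappa|$.
\end{examples}

Fix a real even Schwartz function $\zeta$ with $\hat\zeta=1$ on $\{|\xi|\le\frac12\}$ and $\hat\zeta=0$ on $\{|\xi|\ge1\}$. For $n\ge0$, define by convolution in $x$
$$\zeta_n:=2^{nd}\zeta(2^n\cdot),\qquad f_n:=\zeta_n*f,\qquad \Delta_nf:=f_{n+1}-f_n .$$

\begin{theorem}\label{thm2}
Let $d\ge2$, $0<\alpha<2$, and let \eqref{H} hold. Fix $0<\eta<\beta$ and an even integer $k\ge6d/\eta$. There is $\delta>0$, depending only on $d,\alpha,K,k$, such that the following holds for all $b\in\D_\delta$.
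\begin{itemize}
\item[(i)] For every $x$, the solutions of \eqref{sde} with drifts $b_n$ converge in $L^1(\Omega)$, uniformly on $[0,T]$, to a strong solution $X^x$ of \eqref{sde}. It satisfies \eqref{krylov}, and each map $x\mapsto X^x_t$ has a modification in $W^{1,k}_\loc$. Moreover, $Y=X^x$ satisfies
\begin{equation}\label{class}
\int_0^T|b-b_n|(t,Y_t)\,dt=O(2^{-\eta n})\quad\text{a.s.\ as }n\to\infty .
\end{equation}
\item[(ii)] Every solution $Y$ that starts at $x$ and satisfies \eqref{class} coincides with $X^x$.
\item[(iii)] Suppose that $|b-b_n|(t,x)\le e_n(t)$ for a.e.\ $t$ and all $x$, where $\int_0^Te_n\,dt=O(2^{-\eta n})$. Then path-by-path uniqueness holds.
\end{itemize}
\end{theorem}

If $\alpha<1$ and $\eta\le1-\alpha$, the hypothesis of (iii) is automatic for the continuous version of $b$, by \eqref{LP2}.

\subsection{About the proof and its scope}
1.~Several ingredients come from the Brownian theory. Moments of derivatives are estimated in \cite{BFGM}, and for form-bounded drifts in \cite{KSS}, through the energy inequality for the parabolic system solved by the expectations of their products. Proposition \ref{prop_energy} is a non-local estimate of this kind. Boutiah and Kinzebulatov \cite{BK} use energy estimates to bound exponential moments of form-bounded additive functionals, integrated over the starting point. The scalar case of Proposition \ref{prop_energy} plays that role in Corollary \ref{cor_flow}(ii). H\"older continuity in $x$ is deduced from moments of the derivative as in \cite{RZ,KM,BK}. The idea of proving uniqueness by following an arbitrary solution along a regular flow is due to Shaposhnikov \cite{Sh}, see also \cite{P2}. Integration by parts in the transport term is used for $\alpha<1$ in \cite{CZZ}. Lemma \ref{lem_occ}(i) is, for symmetric stable processes, a result of Zhang \cite{Z}, which builds on work of Kurenok.

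2.~We treat only additive noise, whereas \cite{CZZ,XZ} allow multiplicative noise. We do not treat the endpoint $(p,q)=(\infty,2)$. We also do not know whether the extra conditions in Theorem \ref{thm1}(iii) can be removed. Example \ref{ex_sharp} shows that the range of $(p,q)$ is sharp; it says nothing about lowering the number of derivatives $\beta$.

\section{Notations and auxiliary results}

\subsection{Notations}
\begin{itemize}
\item $\langle f,h\rangle:=\int_{\R^d}fh\,dx$, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $H^s:=H^{s,2}$. The exponent conjugate to $r$ is $r'$. For a vector function $v$, put $Q_t(v):=\sum_iQ_t(v_i)$.
\item $B_r(y)$ is the ball with centre $y$ and radius $r$, $B_r:=B_r(0)$, and $\fint$ is the average. Matrices carry the Euclidean norm.
\item $\psi$ is the exponent of $L$, i.e.\ $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, and $\nu$ is its L\'evy measure.
\item A Borel function $f(t,x)$ is \textit{regular} if it is smooth in $x$ for a.e.\ $t$ and $\int_0^T\|\nabla^jf(t)\|_\infty dt<\infty$ for all $j\ge0$.
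\item Unless stated otherwise, constants $C$ may depend on $d$, $T$, the law of $L$, the exponents, and $\int_0^Tg\,dt$. They do not depend on the starting point or on the smoothness of the coefficients. We always assume, as we may, that $\delta\le1\le g$.
\end{itemize}

Estimates such as \eqref{krylov}, with $r,\ell<\infty$, need only be checked for $0\le f\in C_c^\infty((0,T)\times\R^d)$. Indeed, they then extend to indicators of open sets, so the occupation measure is absolutely continuous. The general case follows by truncation, mollification and Fatou's lemma.

\subsection{The noise}
\begin{lemma}\label{lem_noise}
{\rm(i)} ${\rm Re}\,\psi(\xi)\ge c_0(1+|\xi|^2)^{\alpha/2}-C$, where $c_0=c_0(\alpha,K)>0$.

{\rm(ii)} For $1\le r\le r_1\le\infty$, $0<t\le T$ and $j=0,1$,
$$\|\nabla^jP_tf\|_{r_1}\le Ct^{-\frac j\alpha-\frac d\alpha(\frac1r-\frac1{r_1})}\|f\|_r .$$
\end{lemma}

\begin{proof}
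Applying \eqref{H} to $f(x)=\cos(\xi\cdot x)$ gives $|\xi|e^{-t{\rm Re}\,\psi(\xi)}\le Kt^{-1/\alpha}$. For $|\xi|\ge eK$, take $t=(eK/|\xi|)^\alpha$. Then ${\rm Re}\,\psi(\xi)\ge(|\xi|/eK)^\alpha$, which proves (i). By Fourier inversion, $L_t$ has a density bounded by $Ct^{-d/\alpha}$, and Young's inequality gives (ii) for $j=0$. By \eqref{H}, the gradient of this density is a measure of total variation at most $Ct^{-1/\alpha}$. Writing $\nabla P_t=(\nabla P_{t/2})P_{t/2}$, we obtain (ii) for $j=1$.
\end{proof}

\subsection{Form-bounded potentials}
In this subsection the constants depend only on $d$. If $|b|\in\F_{\delta,g}$, then $b(t)$ is uniformly locally integrable for a.e.\ $t$. Hence $b_n(t)$ is smooth with bounded derivatives, and $b_n\to b$ a.e.

\begin{lemma}\label{lem_form}
Let $V\in\F_{\delta,g}$.

{\rm(i)} $|\langle V(t),\varphi\tilde\varphi\rangle|\le Q_t(\varphi)^{1/2}Q_t(\tilde\varphi)^{1/2}$. If $V(t)$ is bounded, this holds for all real $\varphi,\tilde\varphi\in H^{\alpha/2}$.

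{\rm(ii)} If $\vartheta$ is real and rapidly decreasing, then $\vartheta*V\in\F_{c\delta,cg}$ with $c=\|\vartheta\|_1$.

{\rm(iii)} Let $\lambda\ge1$. Suppose that, for a.e.\ $t$, $V(t)$ is bounded and its Fourier transform is supported in $\{|\xi|\le2\lambda\}$. Then
$$\|V(t)\|_\infty\le C\lambda^\alpha g(t),\qquad \lambda^{-\alpha/2}|V|\in\F_{C\delta,Cg}.$$
\end{lemma}

\begin{proof}
Assertion (i) follows by polarization and density. Assertion (ii) follows from the translation invariance of $Q_t$.

(iii) Fix $t$ and put $Q=Q_t$, $M=\delta\lambda^\alpha+g(t)$. Choose real even Schwartz functions $\kappa_1,\kappa_2$ with $\hat\kappa_1=1$ on $B_4$, $\hat\kappa_2$ supported in $B_1$, and $\kappa_2(0)=1$. The Fourier transform of $\kappa_1\kappa_2$ equals $1$ on $B_3$, so
$$V(x)=\lambda^d\big\langle V,\kappa_1(\lambda(x-\cdot))\,\kappa_2(\lambda(x-\cdot))\big\rangle .$$
Since $Q(\kappa_i(\lambda\cdot))\le C\lambda^{-d}M$, assertion (i) gives $\|V\|_\infty\le CM\le C\lambda^\alpha g$.

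Next, split $\varphi=\varphi^-+\varphi^+$ into its frequencies $|\xi|\le\lambda$ and $|\xi|>\lambda$. We have $M\|\varphi^+\|_2^2\le Q(\varphi)$, hence $\|V\varphi^+\|_2^2\le CMQ(\varphi)$. The function $w=V\varphi^-$ has frequencies $|\xi|\le3\lambda$, hence $Q(w)\le CM\|w\|_2^2$. By (i),
$$\|w\|_2^2=\langle V,\varphi^-w\rangle\le CM^{1/2}Q(\varphi)^{1/2}\|w\|_2 .$$
Thus $\|V\varphi\|_2^2\le CMQ(\varphi)\le C\lambda^\alpha g\,Q(\varphi)$. Since $g\|\varphi\|_2^2\le Q(\varphi)$, we conclude that
$$\langle|V|,\varphi^2\rangle\le\|V\varphi\|_2\|\varphi\|_2\le C\lambda^{\alpha/2}Q(\varphi).\qedhere$$
\end{proof}

\begin{lemma}\label{lem_LP}
Let $b\in\D_{\delta,g}$. Then each $b_n$ is regular, and
\begin{gather}
b_n\in\D_{C\delta,Cg},\qquad 2^{\beta n}|\Delta_nb|\in\F_{C\delta,Cg},\label{LP1}\\
\|\nabla b_n(t)\|_\infty\le C2^{\alpha n}g(t),\qquad\|\Delta_nb(t)\|_\infty\le C2^{(\alpha-1)n}g(t).\label{LP2}
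\end{gather}
\end{lemma}

\begin{proof}
The first assertion in \eqref{LP1} follows from Lemma \ref{lem_form}(ii) and $|b_n|\le|\zeta_n|*|b|$. Lemma \ref{lem_form}(iii) with $\lambda=2^n$ bounds $b_n$ and $\nabla b_n$, and Bernstein's inequality bounds the higher derivatives. The multiplier of $\Delta_n$ is $\chi(2^{-n}\xi)$, with $\chi$ smooth and supported in $\{\frac12\le|\xi|\le2\}$. Writing $\chi(\xi)=\sum_ji\xi_j\cdot(-i\xi_j|\xi|^{-2}\chi(\xi))$, we get
$$2^n\Delta_nb=\sum_{j=1}^d\vartheta_{j,n}*\nabla_jb,\qquad\|\vartheta_{j,n}\|_1\le C .$$
So the components of $2^n\Delta_nb$ belong to $\F_{C\delta,Cg}$. Lemma \ref{lem_form}(iii) gives the two assertions on $\Delta_nb$.
\end{proof}

\section{PDE estimates}

In this section $b$ is regular. For every path of $L$, the equation
$$\Phi_{s,t}(x)=x+\int_s^tb(u,\Phi_{s,u}(x))\,du+L_t-L_s$$
then defines a flow of smooth maps. The map $\Phi_{s,t}$ depends only on the increments of $L$ on $[s,t]$.

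\subsection{Energy estimate}
For a regular $N\times N$ matrix field $A$, define $J_{s,t}(x)$ by
$$\partial_tJ_{s,t}(x)=A(t,\Phi_{s,t}(x))J_{s,t}(x),\qquad J_{s,s}(x)=I .$$

\begin{proposition}\label{prop_energy}
Put $\delta_N:=\frac{c_0}{2(d+N+1)}\wedge1$, with $c_0$ from Lemma \ref{lem_noise}. If $b\in\D_{\delta_N,g}$ and the entries of $A$ belong to $\F_{\delta_N,g}$, then
$$\sup_{0\le s\le t\le T}\ \sup_{y\in\R^d}\int_{B_1(y)}|\E J_{s,t}(x)|^2\,dx\le C .$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} We make two reductions. Write $L=L^0+L^1$, where $L^1$ is the sum of the jumps of size greater than $1$; it is independent of $L^0$. Conditionally on $L^1$, the process $\Phi_{s,u}(x)-(L^1_u-L^1_s)$ is driven by $L^0$, and the coefficients become $b(u,\cdot+L^1_u-L^1_s)$ and $A(u,\cdot+L^1_u-L^1_s)$. Such translations preserve our hypotheses. By Jensen's inequality, it suffices to prove the estimate for $L^0$. Its exponent $\psi_0$ differs from $\psi$ by a bounded function, so Lemma \ref{lem_noise}(i) holds for $\psi_0$ with the same $c_0$.

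We may also assume that $b$ and $A$ are smooth in time. Indeed, extend $b$, $A$, $g$ by zero and mollify them in $t$. This preserves the form-bounds and does not increase $\int g\,dt$. The mollified coefficients converge in $L^1([0,T],C(\bar B_R))$ for every $R$. By Gronwall's inequality, the corresponding matrices $J_{s,t}(x)$ converge pathwise and are bounded by a deterministic constant.

\medskip
\textbf{Step 2.} Let $\cL$ be the generator of $L^0$, and let $\Sigma$ be its Gaussian covariance. For scalar $w\in C_b^\infty$, put
$$\Gamma(w):=\cL(w^2)-2w\cL w=\nabla w\cdot\Sigma\nabla w+\int_{|z|\le1}\big(w(\cdot+z)-w\big)^2\nu(dz).$$
Let $\rho(x):=\exp(-\sqrt{1+|x-y|^2})$ and $v:=\rho w$. We claim that
\begin{equation}\label{coerc}
\langle\rho^2w,\cL w\rangle\le-\frac{c_0}2\|v\|_H^2+C\|v\|_2^2 .
\end{equation}
We have $|\nabla\rho|\le\rho$, $|\nabla^2\rho|\le C\rho$, and $\rho(x+z)\le e\rho(x)$ for $|z|\le1$. Hence $|\cL^*\rho^2|\le C\rho^2$, and
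$$\langle\rho^2w,\cL w\rangle=\tfrac12\langle\cL^*\rho^2,w^2\rangle-\tfrac12\langle\rho^2,\Gamma(w)\rangle\le C\|v\|_2^2-\tfrac12\langle\rho^2,\Gamma(w)\rangle .$$
Further, $\nabla v=\rho\nabla w+w\nabla\rho$ and
$$v(x+z)-v(x)=\rho(x)\big(w(x+z)-w(x)\big)+w(x+z)\big(\rho(x+z)-\rho(x)\big),$$
where the last term is at most $C|z||v(x+z)|$ in absolute value. Therefore
$$\int\Gamma(v)\,dx\le2\langle\rho^2,\Gamma(w)\rangle+C\|v\|_2^2 .$$
By Plancherel's identity and Lemma \ref{lem_noise}(i),
$$\int\Gamma(v)\,dx=2(2\pi)^{-d}\int{\rm Re}\,\psi_0\,|\hat v|^2d\xi\ge2c_0\|v\|_H^2-C\|v\|_2^2 .$$
The last three estimates give \eqref{coerc}.

\medskip
\textbf{Step 3.} Fix $t$, and let $w(s,x)$ be a row of the matrix $\E J_{s,t}(x)$. It is smooth in $x$ with bounded derivatives. By the Feynman--Kac formula,
$$\partial_sw+\cL w+b\cdot\nabla w+wA=0,$$
and $w(t,\cdot)$ is a constant unit vector. Multiply by $\rho^2w$, integrate in $x$, and integrate the transport term by parts. With $v=\rho w$, we get
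$$-\frac12\frac d{ds}\|v\|_2^2=\sum_i\langle\rho^2w_i,\cL w_i\rangle-\frac12\langle{\rm div}\,b,|v|^2\rangle-\Big\langle b\cdot\frac{\nabla\rho}\rho,|v|^2\Big\rangle+\sum_{i,j}\langle A_{ij},v_iv_j\rangle .$$
By form-boundedness and Lemma \ref{lem_form}(i), the last three terms are bounded by $dQ_s(v)$, $Q_s(v)$ and $NQ_s(v)$, respectively. By \eqref{coerc} and the choice of $\delta_N$, the terms containing $\|v\|_H^2$ have a non-positive sum. Hence
$$-\frac d{ds}\|v\|_2^2\le C(1+g(s))\|v\|_2^2,\qquad\|v(t)\|_2=\|\rho\|_2 .$$
Gronwall's inequality completes the proof, since $\rho\ge e^{-\sqrt2}$ on $B_1(y)$.
\end{proof}

\subsection{Derivative of the flow and occupation times}
Fix an even $k\ge2d$. In this subsection, $b$ is regular and belongs to $\D_{\delta_*,g}$, where $\delta_*:=\delta_{d^k}/k$.

\begin{corollary}\label{cor_flow}
{\rm(i)} For all $0\le s\le t\le T$ and $y\in\R^d$,
\begin{equation}\label{jac}
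\E\int_{B_1(y)}|\nabla\Phi_{s,t}(x)|^k\,dx\le C .
\end{equation}

{\rm(ii)} Let $V\in\F_{1,g'}$ be a Borel function with $\int_0^T\|V(t)\|_\infty dt<\infty$ and $\int_0^T{\rm Lip}\,V(t)\,dt\le\Lambda$, where $\Lambda\ge2$. Then, for every $x$,
\begin{equation}\label{log}
\E\Big|\int_0^TV(t,\Phi_{0,t}(x))\,dt\Big|\le C\log\Lambda ,
\end{equation}
where $C$ depends on $V$ only through $\int_0^Tg'dt$.
\end{corollary}

\begin{proof}
(i) The matrix $J=\nabla\Phi_{s,t}$ corresponds to $A=\nabla b$. Its tensor power $J^{\otimes k}$ corresponds to the $d^k\times d^k$ matrix field
$$\sum_{i=1}^kI^{\otimes(i-1)}\otimes\nabla b\otimes I^{\otimes(k-i)},$$
whose entries belong to $\F_{k\delta_*,kg}$. Since $k$ is even, $|J|^k=(\sum_{i,j}J_{ij}^2)^{k/2}$ is a sum of entries of $J^{\otimes k}$. Proposition \ref{prop_energy} and the Cauchy--Schwarz inequality give \eqref{jac}.

(ii) Mollifying in $x$, we may assume that $V$ is regular. Put $F(y):=\int_0^TV(t,\Phi_{0,t}(y))dt$. Proposition \ref{prop_energy} with $N=1$ and $A=\pm\delta_*V$ gives
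$$\int_{B_1(x)}\E e^{\delta_*|F(y)|}dy\le C .$$
By Jensen's inequality, for $0<\varrho\le1$,
$$\delta_*\fint_{B_\varrho(x)}\E|F(y)|\,dy\le\log(C\varrho^{-d}).$$
On the other hand, \eqref{jac} and Morrey's inequality give
\begin{equation}\label{holder}
\E|\Phi_{0,t}(x)-\Phi_{0,t}(y)|\le C|x-y|^{1/2},\qquad y\in B_1(x).
\end{equation}
Hence $\E|F(x)-F(y)|\le C\Lambda\varrho^{1/2}$ for $y\in B_\varrho(x)$. Taking $\varrho=\Lambda^{-2}$, we obtain \eqref{log}.
\end{proof}

\begin{corollary}\label{cor_krylov}
The processes $X^x_t=\Phi_{0,t}(x)$ satisfy \eqref{krylov}, with a constant independent of the smoothness of $b$.
\end{corollary}

\begin{proof}
Let $f\in C_c^\infty$ with $\|f\|_{L^\ell([0,T],L^r)}=1$. Put $\gamma:=\frac\alpha2(1-\frac1\ell)-\frac d{2r}\in(0,1)$. By H\"older's inequality and the embedding $H^{d/(2r)}\subset L^{2r'}$,
$$\|\varphi^2(\cdot+h)-\varphi^2\|_{r'}\le2\|\varphi(\cdot+h)-\varphi\|_{2r'}\|\varphi\|_{2r'}\le C|h|^\gamma\|\varphi\|^2_{H^{\gamma+d/(2r)}}.$$
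The kernel of $\Delta_j$ has integral zero. So $V_j:=2^{\gamma j}\Delta_jf$ satisfies
\begin{align*}
|\langle V_j(t),\varphi^2\rangle|&\le C\|f(t)\|_r\|\varphi\|^2_{H^{\gamma+d/(2r)}}\le C\|f(t)\|_r\|\varphi\|_H^{2-2/\ell}\|\varphi\|_2^{2/\ell}\\
&\le\|\varphi\|_H^2+C\|f(t)\|_r^\ell\|\varphi\|_2^2 .
\end{align*}
Also, ${\rm Lip}\,V_j(t)\le C2^{(\gamma+1+d/r)j}\|f(t)\|_r$. By \eqref{log},
$$\E\Big|\int_0^T\Delta_jf(t,X^x_t)\,dt\Big|\le C(j+1)2^{-\gamma j}.$$
The series $f=f_0+\sum_{j\ge0}\Delta_jf$ converges uniformly, and $\|f_0(t)\|_\infty\le C\|f(t)\|_r$. Summing over $j$ gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{thm2}(i): strong existence}

Let $b\in\D_{\delta,g}$. Choose $\delta$ so that $C\delta\le\delta_*$ in \eqref{LP1}. Then the results of the previous section apply to the flows $\Phi^n$ of the drifts $b_n$, uniformly in $n$. Put $\varrho_n:=2^{-3n}$ and
$$X^n_t:=\Phi^n_{0,t}(x),\qquad\bar X^n_t:=\fint_{B_{\varrho_n}(x)}\Phi^n_{0,t}(y)\,dy,\qquad G^n_{s,t}(y):=\|\nabla\Phi^n_{s,t}\|_{L^k(B_1(y))}.$$
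By \eqref{jac}, $\E G^n_{s,t}(y)\le C$. The purpose of the average in $\bar X^n$ is to make this $L^k$ bound sufficient in the next lemma.

\begin{lemma}\label{lem_comp}
For every path of $L$ and every $a\in L^1([0,T],\R^d)$, the path $Z_t=x+\int_0^ta_sds+L_t$ satisfies
\begin{equation}\label{comp}
|Z_t-\bar X_t^n|\le C2^{\eta n/2}\int_0^tG^n_{s,t}(Z_s)\big(|a_s-b_n(s,Z_s)|+2^{-n}g(s)\big)ds .
\end{equation}
If $a$ is a progressively measurable process and $\{E_s\}$ is a decreasing family of events with $E_s\in\mathcal F_s$, then
\begin{equation}\label{compE}
\E\,\mathbf 1_{E_t}|Z_t-\bar X_t^n|\le C2^{\eta n/2}\Big(\E\int_0^t\mathbf 1_{E_s}|a_s-b_n(s,Z_s)|\,ds+2^{-n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $|h|\le\varrho_n$, the path $Z+h-L$ solves the ordinary differential equation with the field $b_n(s,\cdot+L_s)$ and the forcing $a_s-b_n(s,Z_s+h)$. Alekseev's variation of constants formula \cite{Al}, obtained by differentiating $s\mapsto\Phi^n_{s,t}(Z_s+h)$, gives
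$$Z_t+h-\Phi^n_{0,t}(x+h)=\int_0^t\nabla\Phi^n_{s,t}(Z_s+h)\big(a_s-b_n(s,Z_s+h)\big)ds .$$
By \eqref{LP2}, $|b_n(s,Z_s+h)-b_n(s,Z_s)|\le C2^{-n}g(s)$. Average over $h\in B_{\varrho_n}$. The left-hand side becomes $Z_t-\bar X_t^n$. On the right-hand side, H\"older's inequality and $3d/k\le\eta/2$ give
$$\fint_{B_{\varrho_n}}|\nabla\Phi^n_{s,t}(Z_s+h)|\,dh\le C\varrho_n^{-d/k}G^n_{s,t}(Z_s)\le C2^{\eta n/2}G^n_{s,t}(Z_s).$$
This proves \eqref{comp}. The random function $G^n_{s,t}(\cdot)$ is independent of $\mathcal F_s$, so $\E[G^n_{s,t}(Z_s)\mid\mathcal F_s]\le C$. Since $E_t\subset E_s$, \eqref{compE} follows.
\end{proof}

\textbf{Step 1.} We estimate the smoothing error along the approximating solutions. Apply \eqref{log} to $V=2^{\beta j}|\Delta_jb|$. By Lemma \ref{lem_LP}, we have $V\in\F_{1,Cg}$, and we may take $\Lambda=C2^{(\alpha+\beta)j}$. Hence, for all $j$, $m$ and $x$,
$$\E\int_0^T|\Delta_jb|(t,X^m_t)\,dt\le C(j+1)2^{-\beta j}.$$
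Put $a^m_t:=b_m(t,X^m_t)$. Summing over $n\le j<m$, we get
\begin{equation}\label{err}
\E\int_0^T|a^m_t-b_n(t,X^m_t)|\,dt\le\varepsilon_n:=C(n+1)2^{-\beta n},\qquad m\ge n .
\end{equation}

\textbf{Step 2.} We show that the approximations converge. Apply \eqref{compE} to $Z=X^m$ with $E_s=\Omega$. Since $\eta<\beta$, \eqref{err} gives
\begin{equation}\label{cauchy}
\E|X_t^m-\bar X_t^n|\le C2^{-\eta n/2},\qquad m\ge n,
\end{equation}
uniformly in $t$ and $x$. In particular, $\sup_{t,x}\E|X^m_t-X^{m'}_t|\to0$ as $m,m'\to\infty$. By \eqref{err} and \eqref{LP2}, for $m,m'\ge n$,
$$\E\int_0^T|a^m_t-a^{m'}_t|\,dt\le2\varepsilon_n+C2^{\alpha n}\sup_t\E|X_t^m-X_t^{m'}| .$$
So $a^m$ converges in $L^1(\Omega\times[0,T])$. Its limit $a$ can be chosen progressively measurable for the completed filtration of $L$. Put
$$X_t=X^x_t:=x+\int_0^ta_s\,ds+L_t .$$
Then $\E\sup_t|X^m_t-X_t|\to0$. By Corollary \ref{cor_krylov}, $X$ satisfies \eqref{krylov} for smooth $f$, hence for all Borel $f\ge0$.

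\medskip
\textbf{Step 3.} We identify the drift. Letting $m\to\infty$ in \eqref{err}, and using $\sum_n2^{\eta n}\varepsilon_n<\infty$, we obtain
\begin{equation}\label{sumX}
\sum_n2^{\eta n}\int_0^T|a_t-b_n(t,X_t)|\,dt<\infty\quad\text{a.s.}
\end{equation}
Thus $b_n(t,X_t)\to a_t$ for a.e.\ $(t,\omega)$. On the other hand, $b_n\to b$ outside a Lebesgue null set. By \eqref{krylov}, the process $(t,X_t)$ spends no time in this set. Hence $a_t=b(t,X_t)$ for a.e.\ $(t,\omega)$, and $X$ is a strong solution. Now \eqref{sumX} implies \eqref{class}.

\medskip
\textbf{Step 4.} Fix $t$. By \eqref{cauchy}, the maps $\Phi^m_{0,t}$ form a Cauchy sequence in $L^1(B_R\times\Omega)$ for every $R$. By \eqref{jac}, their gradients are bounded in $L^k(B_R\times\Omega)$. So the limit has a version that belongs to $W^{1,k}_\loc$ and is continuous in $x$. For a.e.\ $x$, this version equals $X^x_t$ a.s. The same holds for every $x$, because $x\mapsto X^x_t$ is continuous in $L^1(\Omega)$ by \eqref{holder}. \qed

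\section{Proof of Theorem \ref{thm2}(ii), (iii): uniqueness}

(ii) Let $Y$ be a solution that satisfies \eqref{class}. Define
$$S_t:=\sup_n2^{\eta n}\int_0^t|b-b_n|(s,Y_s)\,ds .$$
This process is adapted, non-decreasing and a.s.\ finite. Fix $R$ and put $E_s:=\{S_s\le R\}$. Then
$$\int_0^T\mathbf 1_{E_s}|b-b_n|(s,Y_s)\,ds\le R2^{-\eta n}.$$
By \eqref{compE}, $\E\,\mathbf 1_{E_t}|Y_t-\bar X^n_t|\le C(1+R)2^{-\eta n/2}$. By \eqref{cauchy}, $\bar X^n_t\to X^x_t$ in $L^1(\Omega)$. Hence $Y_t=X_t^x$ a.s.\ on $E_t$. Letting $R\to\infty$, we find that $Y_t=X^x_t$ a.s.\ for each $t$. Since $Y-X^x$ is continuous, the two processes coincide.

\medskip
(iii) Here $b(t,\cdot)$ is continuous for a.e.\ $t$, and $\int_0^T\|b(t)\|_\infty dt<\infty$. By Carath\'eodory's theorem, the integral equation has a solution for every path of $L$ and every $x$. For $R\in\mathbb N$, put
$$\Xi_n(t,R):=2^{\eta n/2}\int_0^t\|\nabla\Phi^n_{s,t}\|_{L^k(B_{R+1})}\big(e_n(s)+2^{-n}g(s)\big)ds .$$
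By \eqref{jac}, $\E\,\Xi_n(t,R)\le C_R2^{-\eta n/2}$. So, on an event of probability one, $\Xi_n(t,R)\to0$ for all rational $t\le T$ and all $R\in\mathbb N$. Fix a path in this event, a point $x$, and a solution $Z$ of the integral equation. Choose $R\ge\sup_t|Z_t|$. By \eqref{comp},
$$|Z_t-\bar X^n_t|\le C\,\Xi_n(t,R)\to0 .$$
Thus $Z_t=\lim_n\bar X^n_t$ for rational $t$. This determines $Z$, because $Z-L$ is continuous. \qed

\section{Proof of Theorem \ref{thm1}}

We first record the occupation estimates that an arbitrary solution satisfies.

\begin{lemma}\label{lem_occ}
Let $\alpha>1$ and $Y_t=x+\int_0^ta_sds+L_t$, where $a$ is progressively measurable.

{\rm(i)} If $\int_0^T|a_t|dt<\infty$ a.s., then $Y$ satisfies $(\mathbf K_r)$ for every $r$ with $\frac dr<\alpha-1$.

{\rm(ii)} If $\int_0^T|a_t|^{1+\varepsilon}dt<\infty$ a.s.\ for some $\varepsilon>0$, then $Y$ satisfies $(\mathbf K_r)$ for some $r$ with $\frac dr>\alpha-1$.
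\end{lemma}

\begin{proof}
Let $\tau=\tau_R$ be the first time at which the integral in the hypothesis reaches $R$, or $T$ if there is no such time. It suffices to prove $(\mathbf K_r)$ with the norm $\|f\|:=\|f\|_{L^\ell([0,T],L^r)}$ on the right, for some finite $\ell$ and all $0\le f\in C_c^\infty$. Put $u(s):=\int_s^TP_{t-s}f(t)dt\ge0$. By It\^o's formula,
\begin{equation}\label{ito}
\E\int_0^\tau f(t,Y_t)\,dt\le u(0,x)+\E\int_0^\tau|a_t||\nabla u(t,Y_t)|\,dt .
\end{equation}

(i) We have $\frac1\alpha(1+\frac dr)<1$. For large $\ell$, Lemma \ref{lem_noise}(ii) and H\"older's inequality give $|u|+|\nabla u|\le C\|f\|$. So the right-hand side of \eqref{ito} is at most $C(1+R)\|f\|$.

(ii) Put $m:=(1+\varepsilon)/\varepsilon$, and fix $r_1$ with $0<\frac d{r_1}<\alpha-1$. Since $\int_0^\tau|a|dt\le R+T$, the estimate just proved applies, with exponent $r_1$, to the function $|\nabla u|^m$. By H\"older's inequality, the last term in \eqref{ito} is at most
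$$C_R\Big(\E\int_0^\tau|\nabla u(t,Y_t)|^mdt\Big)^{1/m}\le C_R\sup_t\|\nabla u(t)\|_{mr_1}.$$
Choose $r$ with $\alpha-1<\frac dr<\min\{\alpha,\ \alpha-1+\frac d{mr_1}\}$. For large $\ell$, Lemma \ref{lem_noise}(ii) gives $u(0,x)+\sup_t\|\nabla u(t)\|_{mr_1}\le C\|f\|$.
\end{proof}

In case \eqref{A} we may decrease $q$, and so assume that $\frac dp+\frac\alpha q=\frac\alpha2$ and $q<\infty$. In case \eqref{B} put $q:=\infty$. In both cases,
\begin{equation}\label{line}
\beta-\frac dp=1-\alpha+\frac\alpha q .
\end{equation}
Let $c(t):=1+\|b(t)\|_{H^{\beta,p}}$, so that $c\in L^q([0,T])$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|\Delta_jb(t)\|_r\le Cc(t)\,2^{-(\beta-\frac dp+\frac dr)j},\qquad p\le r\le\infty .
\end{equation}

\textbf{Step 1.} We show that $b\in\D_\delta$ for every $\delta>0$. Note that $p>2$, and define $p^*$ by $\frac1{p^*}=\frac12-\frac1p$. The Kato--Ponce inequality \cite{GO} states that
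$$\|\varphi^2\|_{H^{\alpha/2,p'}}\le C\|\varphi\|_H\|\varphi\|_{p^*}.$$
We have $H^{d/p}\subset L^{p^*}$ and $\frac dp=\frac\alpha2(1-\frac2q)$. Hence $\|\varphi\|_{p^*}\le C\|\varphi\|_H^{1-2/q}\|\varphi\|_2^{2/q}$. Since $\nabla b(t)\in H^{-\alpha/2,p}$ and $|b(t)|\in L^p$, duality gives
\begin{equation}\label{KP}
|\langle\nabla_jb^i(t),\varphi^2\rangle|+\langle|b(t)|,\varphi^2\rangle\le C\|b(t)\|_{H^{\beta,p}}\|\varphi\|_H^{2-2/q}\|\varphi\|_2^{2/q}.
\end{equation}
In case \eqref{A}, Young's inequality bounds the right-hand side by $\delta\|\varphi\|_H^2+C_\delta c(t)^q\|\varphi\|_2^2$. In case \eqref{B}, the range of $t\mapsto b(t)$ is compact in $H^{\beta,p}$, so $\sup_t\|b(t)-b_n(t)\|_{H^{\beta,p}}\to0$. Apply \eqref{KP} to $b-b_n$ with $n$ large, and note that $b_n$ and $\nabla b_n$ are bounded. This proves the claim.

Thus Theorem \ref{thm2} applies with every admissible pair $\eta,k$. The solution $X^x$ is the limit of the same sequence $X^n$ for all such pairs. Assertion (i) follows.

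\medskip
\textbf{Step 2.} Let $\frac dp<\beta$. By \eqref{bern} with $r=\infty$, the continuous version of $b$ satisfies
$$|b-b_n|(t,x)\le Cc(t)2^{-(\beta-d/p)n}.$$
Theorem \ref{thm2}(iii) gives path-by-path uniqueness, and hence pathwise uniqueness. This covers case \eqref{B} with $\alpha<1$, since there $\frac dp=\frac\alpha2<\beta$.

\medskip
\textbf{Step 3.} Let $Y$ be a solution that satisfies $(\mathbf K_{r_0})$, and suppose that
\begin{equation}\label{gain}
1-\alpha+\frac\alpha q+\frac d{q'r_0}>0 .
\end{equation}
We claim that $Y=X^x$. Put $r:=\max\{p,q'r_0\}$ and $\eta_0:=\beta-\frac dp+\frac dr$. By \eqref{line} and \eqref{gain}, $0<\eta_0\le\beta$. Since $r/r_0\ge q'$, we may use H\"older's inequality, then $(\mathbf K_{r_0})$, and then \eqref{bern}:
\begin{align*}
\E\int_0^{\tau_R}|\Delta_jb|(t,Y_t)\,dt&\le C\|c\|_{L^q}\bigg(\E\int_0^{\tau_R}\Big(\frac{|\Delta_jb|(t,Y_t)}{c(t)}\Big)^{r/r_0}dt\bigg)^{r_0/r}\\
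&\le C_R\esssup_t\frac{\|\Delta_jb(t)\|_r}{c(t)}\le C_R2^{-\eta_0j}.
\end{align*}
By $(\mathbf K_{r_0})$, the process $(t,Y_t)$ spends no time in the null set where $b_n\not\to b$. Hence $|b-b_n|\le\sum_{j\ge n}|\Delta_jb|$ along $Y$. For $0<\eta<\eta_0$, we obtain
$$\E\sum_n2^{\eta n}\int_0^{\tau_R}|b-b_n|(t,Y_t)\,dt<\infty .$$
Letting $R\to\infty$, we see that $Y$ satisfies \eqref{class}. Theorem \ref{thm2}(ii) proves the claim.

\medskip
\textbf{Step 4.} Consider case \eqref{A} with $\frac dp\ge\beta$. Then $\alpha>1$ by \eqref{line}. By Lemma \ref{lem_occ}(i), every solution satisfies $(\mathbf K_{r_0})$ whenever $\frac d{r_0}<\alpha-1$. As $\frac d{r_0}\uparrow\alpha-1$, the left-hand side of \eqref{gain} tends to
$$1-\alpha+\frac\alpha q+(\alpha-1)\Big(1-\frac1q\Big)=\frac1q>0 .$$
So Step 3 applies to every solution. Together with Step 2, this proves (ii).

In case \eqref{B}, condition \eqref{gain} reads $\frac d{r_0}>\alpha-1$. Step 3 and Lemma \ref{lem_occ}(ii) therefore give the two uniqueness statements in (iii). Finally, by \eqref{krylov}, $X^x$ satisfies $(\mathbf K_r)$ for every $r>\frac d\alpha$. Taking $f=|b|^{1+\varepsilon}$ and $r=\frac{2d}{\alpha(1+\varepsilon)}$ with $0<\varepsilon<1$, we get $\E\int_0^T|b(t,X^x_t)|^{1+\varepsilon}dt<\infty$. \qed

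\begin{thebibliography}{BFGM}

\bibitem[Al]{Al} V.\,M.~Alekseev, An estimate for the perturbations of the solutions of ordinary differential equations, \textit{Vestnik Moskov. Univ. Ser. I Mat. Meh.} (1961), no.~2, 28--36.

\bibitem[ABM]{ABM} S.~Athreya, O.~Butkovsky and L.~Mytnik, Strong existence and uniqueness for stable stochastic differential equations with distributional drift, \textit{Ann. Probab.} 48 (2020); arXiv:1801.03473.

\bibitem[BFGM]{BFGM} L.~Beck, F.~Flandoli, M.~Gubinelli and M.~Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, \textit{Electron. J. Probab.} 24 (2019); arXiv:1401.1530.

\bibitem[BK]{BK} S.\,E.~Boutiah and D.~Kinzebulatov, Strong solutions of SDEs with critical discontinuities in diffusion coefficients, arXiv preprint (2026).

\bibitem[CSZ]{CSZ} Z.-Q.~Chen, R.~Song and X.~Zhang, Stochastic flows for L\'evy processes with H\"older drifts, \textit{Rev. Mat. Iberoam.} 34 (2018).

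\bibitem[CZZ]{CZZ} Z.-Q.~Chen, X.~Zhang and G.~Zhao, Well-posedness of supercritical SDE driven by L\'evy processes with irregular drifts, arXiv:1709.04632.

\bibitem[GG]{GG} L.~Galeati and M.~Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes, \textit{Forum Math. Sigma} 13 (2025).

\bibitem[GO]{GO} L.~Grafakos and S.~Oh, The Kato--Ponce inequality, \textit{Comm. Partial Differential Equations} 39 (2014), 1128--1157.

\bibitem[He]{He} I.\,W.~Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \textit{Comm. Math. Phys.} 53 (1977), 285--294.

\bibitem[KM1]{KM} D.~Kinzebulatov and K.\,R.~Madou, Strong solutions of SDEs with singular (form-bounded) drift via R\"ockner--Zhao approach, arXiv preprint (2023).

\bibitem[KM2]{KM2} D.~Kinzebulatov and K.\,R.~Madou, On admissible singular drifts of symmetric $\alpha$-stable process, arXiv:2002.07001.

\bibitem[KSS]{KSS} D.~Kinzebulatov, Yu.\,A.~Sem\"enov and R.~Song, Stochastic transport equation with singular drift, arXiv:2102.10610.

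\bibitem[KY]{KY} D.~Kinzebulatov and C.~Yue, Non-local SDEs, critical drifts and local blow-ups, arXiv:2606.02786.

\bibitem[Kr]{Kr} N.\,V.~Krylov, On strong solutions of It\^o's equations with $\sigma\in W^1_d$ and $b\in L_d$, \textit{Ann. Probab.} 49 (2021).

\bibitem[KR]{KR} N.\,V.~Krylov and M.~R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, \textit{Probab. Theory Related Fields} 131 (2005), 154--196.

\bibitem[MV]{MV} V.\,G.~Maz'ya and I.\,E.~Verbitsky, The form boundedness criterion for the relativistic Schr\"odinger operator, \textit{Ann. Inst. Fourier} 54 (2004), 317--339.

\bibitem[P1]{P1} E.~Priola, Pathwise uniqueness for singular SDEs driven by stable processes, \textit{Osaka J. Math.} 49 (2012), 421--447.

\bibitem[P2]{P2} E.~Priola, Davie's type uniqueness for a class of SDEs with jumps, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 694--725.

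\bibitem[RZ]{RZ} M.~R\"ockner and G.~Zhao, SDEs with critical time dependent drifts: strong solutions, arXiv:2103.05803.

\bibitem[SSW]{SSW} R.\,L.~Schilling, P.~Sztonyk and J.~Wang, Coupling property and gradient estimates of L\'evy processes via the symbol, \textit{Bernoulli} 18 (2012).

\bibitem[Sh]{Sh} A.\,V.~Shaposhnikov, Some remarks on Davie's uniqueness theorem, \textit{Proc. Edinb. Math. Soc.} 59 (2016), 1019--1035.

\bibitem[SX]{SX} R.~Song and L.~Xie, Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients, arXiv:1806.09033.

\bibitem[TTW]{TTW} H.~Tanaka, M.~Tsuchiya and S.~Watanabe, Perturbation of drift-type for L\'evy processes, \textit{J. Math. Kyoto Univ.} 14 (1974), 73--92.

\bibitem[TW]{TW} R.~Tian and J.~Wei, SDEs with subcritical Lebesgue--H\"older drift and driven by $\alpha$-stable processes, arXiv:2502.03712.

\bibitem[XZ]{XZ} L.~Xie and X.~Zhang, Ergodicity of stochastic differential equations with jumps and singular coefficients, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020); arXiv:1705.07402.

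\bibitem[Z]{Z} X.~Zhang, Discontinuous stochastic differential equations driven by L\'evy processes, arXiv:1011.5600.

\end{thebibliography}

\end{document}
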